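# One-point criteria for smoothness and rational smoothness of Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar's theorem decides smoothness of a Schubert variety at a fixed point by one polynomial identity, but its test for rational smoothness needs an identity at every element of a Bruhat interval. For every Kac–Moody group, we replace each test by the equality case of an inequality for a single integer. For rational smoothness, we extend Deodhar's inequality to all orders and determine the first order at which it is strict. The latter result holds in every Coxeter group.

## 1. Introduction

### Notation

Let $W$ be a Coxeter group of finite rank, with positive real roots $\Phi^+$ and reflections $r_\beta$. Fix $w\in W$. For $x\le w$ put
$$\operatorname{Inv}(x)=\{\beta\in\Phi^+: r_\beta x<x\},\qquad S(x)=\{\beta\in\Phi^+: r_\beta x\le w\},$$
$$\operatorname{def}(x)=|S(x)|-\ell(w).$$
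Deodhar's inequality, proved by Carrell–Peterson, Dyer and Polo, says that $\operatorname{def}(x)\ge0$. Call $x$ *regular* if $\operatorname{def}(x)=0$, and *irregular* otherwise. The Bruhat graph has an edge $x\to y$ with label $\beta$ when $y=r_\beta x>x$. All paths below are directed and lie in $[e,w]$.

Let $c(x,w)$ be the nil Hecke coefficient denoted $c_{w^{-1},x^{-1}}$ in [Ku]. Its numerator
$$C(x,w)=(-1)^{\ell(w)-\ell(x)}\,c(x,w)\prod_{\beta\in S(x)}\beta$$
is a nonzero homogeneous polynomial of degree $\operatorname{def}(x)$ in the simple roots. Finally, with $R_{x,y}$ the Kazhdan–Lusztig $R$-polynomials, put
$$F_{x,w}(q)=\sum_{x\le y\le w}R_{x,y}(q).$$

### Previous results

Let $X_w$ be a Schubert variety of a complex Kac–Moody group. Let $v\le w$ and $d=\ell(w)-\ell(v)$. Kumar's main theorem [Ku, Theorems 5.5 and 8.9] states:

- (a) $X_w$ is rationally smooth at $v$ if and only if $C(x,w)$ is constant for **every** $x\in[v,w]$.
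- (b) $X_w$ is smooth at $v$ if and only if $C(v,w)=1$.

In (a), testing $x=v$ alone is not enough [Ku, Remark 5.6(3)]. The best related results known to me are the following.

1. Rational smoothness at $v$ is equivalent to each of these conditions [KL, C, Ku2]: the Kazhdan–Lusztig polynomial $P_{v,w}$ equals $1$; every $x\in[v,w]$ is regular; and $F_{x,w}=q^{\ell(w)-\ell(x)}$ for every $x\in[v,w]$.

2. Arabia [A] and Brion [Br] extended Kumar's criteria to other torus actions, and Juteau–Williamson [JW] extended them to $p$-smoothness. Their tests for rational smoothness and $p$-smoothness also require information on a whole punctured neighbourhood.

3. The Lookup Conjecture of Boe–Graham [BG1] says that it suffices to test regularity at $v$ and its upper neighbours. Gaetz and Gao [GG] recently reduced it, for crystallographic groups, to reflection subgroups of rank three. Using [BG1, BG2], they deduced it for finite Weyl groups and type $\widetilde A_n$. To my knowledge it is open for general Kac–Moody groups.

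4. Write $F_{v,w}=\sum_k f_k\,(q-1)^k$. Deodhar's inequality is $f_1\ge d$. Kobayashi [Ko] proved $f_2\ge\binom d2$.

5. The polynomial identity in (b) can be replaced by a degree test together with a numerical identity [BP, §5].

### New results

Let $\kappa(v,w)$ be the value of $C(v,w)$ when every simple root is set equal to $1$.

**Theorem A.** *Let $X_w$ be a Schubert variety of an arbitrary complex Kac–Moody group. Let $v\le w$ and $d=\ell(w)-\ell(v)$.*

*(a) For every $k\ge0$ we have $f_k\ge\binom dk$. Moreover,*
$$F_{v,w}(2)\ge 2^d,$$
*with equality if and only if $X_w$ is rationally smooth at $v$. The same holds with $2$ replaced by any real number greater than $1$.*

*(b) The number $\kappa(v,w)$ is an integer, and it bounds the Hilbert–Samuel multiplicity:*
$$\kappa(v,w)\ge\operatorname{mult}_vX_w\ge1.$$
*Moreover, $\kappa(v,w)=1$ if and only if $X_w$ is smooth at $v$.*

**Theorem B.** *Let $W$ be any Coxeter group, $v\le w$ and $d=\ell(w)-\ell(v)$. If all elements of $[v,w]$ are regular, then $F_{v,w}=q^d$. Otherwise, let $\delta\ge0$ be the least number of edges in a path from $v$ to an irregular element. Then*
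$$F_{v,w}(q)-q^d=a\,(q-1)^{\delta+1}+O\big((q-1)^{\delta+2}\big)$$
*for a positive integer $a$.*

The Carrell–Peterson criterion [C] holds in every Coxeter group, by the positivity theorem of [EW]. So Theorem B gives:

**Corollary.** *In every Coxeter group, $P_{v,w}=1$ if and only if the single identity $F_{v,w}(q)=q^{\ell(w)-\ell(v)}$ holds.*

Theorem A(a) removes the quantifier over $[v,w]$ from the criteria of Kumar and Kazhdan–Lusztig, in all Kac–Moody types. Theorem A(b) removes the degree test from item 5 and makes Kumar's smoothness criterion quantitative.

To my knowledge, the inequalities for $k\ge3$ and the numerical test in A(a) are new even for symmetric groups. For the groups covered by [GG], the Corollary also follows from their theorem; here it is proved for all Coxeter groups. I do not prove the general Lookup Conjecture, which is the further assertion that $\delta\le1$.

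**Example.** Take type $C_3$, $w=w_0r_2$ and $v=e$. This is one of Kumar's examples in which $C(v,w)$ is constant although $v$ is not rationally smooth [Ku, Remark 7.9(a)]. By [De], $F_{e,w}(q)$ counts the $\mathbb F_q$-points of $X_w$ in the big cell at $e$. That variety is the product of $\mathbb A^2$ with the hypersurface $xy=z(z-\det M)$, where $M$ is a $2\times2$ matrix. Hence
$$F_{e,w}(q)=q^8+q^4(q+1)(q-1)^2 .$$
The failure of rational smoothness is detected at $e$ alone, by $F_{e,w}(2)=304>256$.

## 2. Preliminaries

In §§2–3, $W$ is an arbitrary Coxeter group in its standard geometric realization.

### Dihedral cosets

A *plane* is a two-dimensional subspace $\Pi$ spanned by roots. We use the following results of Dyer [D1, D2].

The reflections with roots in $\Pi$ are the reflections of a maximal dihedral reflection subgroup $W_\Pi$, which has canonical generators $s,s'$. Every coset $\Omega=W_\Pi x$ has a unique shortest element $x_0$. The map $g\mapsto gx_0$ identifies the labelled Bruhat graph of $W_\Pi$ with the graph induced on $\Omega$. The length in $W_\Pi$ corresponds to
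$$\ell_\Pi(x)=|\operatorname{Inv}(x)\cap\Pi|.$$
Thus, for $x,y\in\Omega$, there is an edge $x\to y$ exactly when $\ell_\Pi(y)-\ell_\Pi(x)$ is positive and odd. In particular $\ell_\Pi(x)<\ell_\Pi(y)$ implies $x<y$.

A *reflection order* is a total order $\prec$ on the reflections, or on $\Phi^+$, whose restriction to each $W_\Pi$ is
$$s\prec ss's\prec\cdots\prec s'ss'\prec s'$$
after naming $s,s'$ suitably. Such orders exist. Fix one.

For an edge $x\to y$ put
$$h(x,y)=\tfrac12(\ell(y)-\ell(x)-1),$$
and give the edge the weight $(q-1)q^{h(x,y)}$. The weight $\operatorname{wt}(p)$ of a path is the product of the weights of its edges. Dyer's formula ([D2], [BB, Theorem 5.3.4]) says that $R_{x,y}$ is the total weight of the paths from $x$ to $y$ with increasing labels. Therefore
$$F_{v,w}=\sum_{p}\operatorname{wt}(p),\tag{1}$$
summed over all increasing paths starting at $v$, including the empty path.

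In a coset $\Omega$, let $a_k$ be the element whose inversions in $\Pi$ are the first $k$ roots of $\Phi^+\cap\Pi$. Let $b_k$ be the element whose inversions in $\Pi$ are the last $k$. These are all the elements of $\Omega$. For an edge $x\to y$ in $\Omega$ put
$$h_\Pi=\tfrac12(\ell_\Pi(y)-\ell_\Pi(x)-1).$$
If the edge has label $\alpha$, the planes containing $\alpha$ partition $\Phi^+\setminus\{\alpha\}$. Hence
$$h(x,y)=\sum_{\Pi\ni\alpha}h_\Pi.\tag{2}$$

**Lemma 1.**

*(i) If $x\in\Omega$ and $\ell_\Pi(x)=k$, the edges of $\Omega$ leaving $x$, listed by increasing label, end at*
$$a_{k+1},\ a_{k+3},\ \dots,\ b_{k+3},\ b_{k+1}.$$

*(ii) For every edge $x\to y$ with label $\alpha$,*
$$|\{\beta\in\operatorname{Inv}(y):\beta\prec\alpha\}|-|\{\beta\in\operatorname{Inv}(x):\beta\prec\alpha\}|=h(x,y).$$

*Proof.* Identify $a_j$ with $j$ and $b_j$ with $-j$, modulo $|W_\Pi|$ if this is finite. The $p$-th reflection acts by $j\mapsto 2p-1-j$, and the $p$-th from the end acts by $j\mapsto1-2p-j$. This gives (i).

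For (ii), by (2) it suffices to show that each plane $\Pi\ni\alpha$ contributes $h_\Pi$. Suppose $x=\pm k$ and $y=a_j$. Then $\alpha$ is the $p$-th root, where $p=(j\pm k+1)/2$. In $\Pi$, the element $y$ has $p-1$ inversions before $\alpha$. The element $x$ has $k$ or $0$, according to the sign. The difference is $(j-k-1)/2=h_\Pi$.

If $y=b_j$, the same computation for the reversed order gives the difference $h_\Pi$ among the roots after $\alpha$. The total difference, excluding $\alpha$, is $2h_\Pi$. So the difference before $\alpha$ is again $h_\Pi$. ∎

### The nil Hecke input

Put $d_\Pi(x)=|S(x)\cap\Pi|$. This is the number of elements of $W_\Pi x\cap[e,w]$ whose length has parity opposite to that of $x$. For an edge $x\to y\le w$ with label $\alpha$,
$$\operatorname{def}(y)-\operatorname{def}(x)=\sum_{\Pi\ni\alpha}\big(d_\Pi(y)-d_\Pi(x)\big).\tag{3}$$
The next lemma is due to Gaetz and Gao [GG, §3]. We include a proof.

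**Lemma 2.** *If $x$ is regular and $x\to y\le w$ has label $\alpha$, then $d_\Pi(y)\ge d_\Pi(x)$ for every plane $\Pi\ni\alpha$.*

*Proof.* We have $c(z,e)=1$ for $z=e$, and $c(z,e)=0$ otherwise. If $s$ is simple and $us>u$, then
$$c(z,us)=-\frac{c(z,u)+c(zs,u)}{z\alpha_s}.$$
We claim that along $\alpha=0$, every $c(z,u)$ has at most a simple pole, and $c(z,u)+c(r_\alpha z,u)$ has no pole. Use induction on $\ell(u)$.

- If $z\alpha_s\ne\pm\alpha$, the denominators for $z$ and $r_\alpha z$ are congruent and nonzero modulo $\alpha$. Both assertions therefore pass from $u$ to $us$.
- If $z\alpha_s=\pm\alpha$, then $r_\alpha z=zs$. The numerator has no pole along $\alpha=0$, and $c(zs,us)=-c(z,us)$.

This proves the claim.

By [D3], $C(y,w)$ is a polynomial and $C(x,w)$ is a nonzero constant. The claim gives
$$C(x,w)\prod_{\beta\in S(y)\setminus\{\alpha\}}\beta\ \equiv\ C(y,w)\prod_{\beta\in S(x)\setminus\{\alpha\}}\beta\pmod\alpha .$$
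Two positive roots other than $\alpha$ are proportional modulo $\alpha$ exactly when they lie in the same plane through $\alpha$. Unique factorization in the polynomial ring modulo $\alpha$ finishes the proof. ∎

## 3. Proof of Theorem B

For $x\le w$ and $\gamma\in\Phi^+\cup\{-\infty\}$, let $n(x,\gamma)$ be the number of edges $x\to y\le w$ with label $\succ\gamma$. In particular $n(v,-\infty)=d+\operatorname{def}(v)$. Define the *excess* of an edge $x\to y\le w$ with label $\alpha$ by
$$\varepsilon(x,y)=h(x,y)+n(y,\alpha)-n(x,\alpha).$$

**Lemma 3.** *We have*
$$F_{v,w}-q^{d+\operatorname{def}(v)}=\sum_p\operatorname{wt}(p^-)\,(q-1)\,q^{n(x,\alpha)}\big(q^{\varepsilon(x,y)}-1\big).\tag{4}$$
*Here $p$ runs over the nonempty increasing paths starting at $v$. The last edge of $p$ is $x\to y$, with label $\alpha$, and $p^-$ is $p$ with that edge removed.*

*Proof.* Let $G(x,\gamma)$ be the total weight of the increasing paths starting at $x$ with all labels $\succ\gamma$. Summing over the edges $x\to y\le w$ with label $\alpha\succ\gamma$, we have
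$$G(x,\gamma)=1+\sum(q-1)q^{h(x,y)}G(y,\alpha),\qquad q^{n(x,\gamma)}=1+\sum(q-1)q^{n(x,\alpha)}.$$
The second identity holds because $n(x,\alpha)$ takes each of the values $0,\dots,n(x,\gamma)-1$ once.

So $\Delta(x,\gamma)=G(x,\gamma)-q^{n(x,\gamma)}$ satisfies
$$\Delta(x,\gamma)=\sum\Big((q-1)q^{h(x,y)}\Delta(y,\alpha)+(q-1)q^{n(x,\alpha)}\big(q^{\varepsilon(x,y)}-1\big)\Big).$$
Iterate this from $\Delta(v,-\infty)$ and use (1). ∎

**Lemma 4.** *For an edge $x\to y\le w$ with label $\alpha$,*
$$\varepsilon(x,y)={\sum_{\Pi}}'\big(d_\Pi(y)-d_\Pi(x)\big),$$
*summed over those planes $\Pi\ni\alpha$ for which $y$ has the form $a_j$ in $W_\Pi y$. In particular, if $x$ is regular, then*
$$0\le\varepsilon(x,y)\le\operatorname{def}(y).$$

*Proof.* By (2), the excess is the sum over $\Pi\ni\alpha$ of
$$\varepsilon_\Pi=h_\Pi+n_\Pi(y,\alpha)-n_\Pi(x,\alpha),$$
where $n_\Pi$ counts only labels in $\Pi$. Put $k=\ell_\Pi(x)$ and $j=\ell_\Pi(y)=k+2h_\Pi+1$.

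Suppose $y=a_j$. By Lemma 1(i), exactly $h_\Pi$ edges of the coset leave $x$ with label $\prec\alpha$, and they all end below $y$. Hence
$$n_\Pi(x,\alpha)=d_\Pi(x)-k-1-h_\Pi.$$
The inversions of $y$ in $\Pi$ form an initial segment containing $\alpha$. So $n_\Pi(y,\alpha)=d_\Pi(y)-j$. It follows that $\varepsilon_\Pi=d_\Pi(y)-d_\Pi(x)$.

Otherwise $y=b_j$. Then $n_\Pi(x,\alpha)=h_\Pi$ by Lemma 1(i), and $n_\Pi(y,\alpha)=0$. So $\varepsilon_\Pi=0$.

The last assertion follows from Lemma 2 and (3). ∎

**Lemma 5.** *Suppose $[v,w]$ contains an irregular element and $\delta\ge1$. Then some increasing path from $v$ with $\delta$ edges has a last edge of positive excess.*

*Proof.* Among all paths with $\delta$ edges from $v$ to irregular elements, choose the one whose label sequence is lexicographically least.

*This path is increasing.* This is Dyer's exchange argument. Suppose that consecutive edges $x\to y\to z$ have labels $\alpha\succ\beta$. Let $\Pi$ be their span and put $k=\ell_\Pi(x)$. The inversions of $y$ in $\Pi$ include $\alpha$ but not $\beta$, so $y\ne a_{k+1}$. Replace $y$ by $a_{k+1}$. This gives a path with the same endpoints, which by Lemma 1(i) is lexicographically smaller. That is a contradiction.

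*Its last edge has positive excess.* Let this edge be $x\to y$, with label $\alpha$. Then $x$ is regular and $y$ is not. By (3), some plane $\Pi\ni\alpha$ has $d_\Pi(y)>d_\Pi(x)$. Put $k=\ell_\Pi(x)$ and $y'=a_{k+1}\in W_\Pi x$.

The inequality says that $W_\Pi x\cap[e,w]$ has more elements of the parity of $x$ than of the parity of $y$. The dihedral interval below $y$ has equally many of each parity. So some $z\in W_\Pi x\cap[e,w]$ has the parity of $x$ and lies outside that interval. It satisfies $\ell_\Pi(z)>\ell_\Pi(y)\ge k+1$. Therefore $y'<z\le w$.

Since $y'$ and $y$ have the same parity, $d_\Pi(y')=d_\Pi(y)>d_\Pi(x)$. Lemma 2 and (3), applied to $x\to y'$, show that $y'$ is irregular. Lexicographic minimality and Lemma 1(i) now force $y=y'$.

So $\Pi$ occurs in the sum of Lemma 4 and contributes a positive term. All other terms are nonnegative by Lemma 2. ∎

**Proof of Theorem B.** If all elements of $[v,w]$ are regular, then every excess in (4) vanishes by Lemma 4. Hence $F_{v,w}=q^d$.

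In general, a path with $k$ edges contributes
$$\varepsilon(x,y)(q-1)^{k+1}+O\big((q-1)^{k+2}\big)$$
to (4). If $\delta=0$, this gives
$$F_{v,w}-q^d=\operatorname{def}(v)(q-1)+O\big((q-1)^2\big),$$
as required.

Let $\delta\ge1$, so that $\operatorname{def}(v)=0$.

- For a path with $k<\delta$, both $x$ and $y$ are regular. Its term in (4) is zero by Lemma 4.
- For a path with $k=\delta$, the element $x$ is regular, so $\varepsilon(x,y)\ge0$. At least one of these excesses is positive by Lemma 5.
- A path with $k>\delta$ contributes $O((q-1)^{\delta+2})$.

Summing proves the theorem. ∎

## 4. Proof of Theorem A(a)

Now let $W$ be the Weyl group of a Kac–Moody group with maximal torus $T$. We use its real roots as labels. Reflection orders, formula (1) and Lemma 1(ii) depend only on the Coxeter system.

Write $f\succeq g$ if $f-g$ has nonnegative coefficients as a polynomial in $q-1$. We shall prove
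$$F_{v,w}\succeq q^d.\tag{5}$$
We use the familiar device of varying the cocharacter in a Białynicki-Birula decomposition. The key point is the dimension inequality in Lemma 6.

### Attracting sets

We use these standard facts [Ku2, Chapter 7].

- The variety $X=X_w$ embeds $T$-equivariantly in $\mathbb P(V)$ for a finite-dimensional $T$-module $V$.
- It is stable under the root groups $U_\beta$, for $\beta\in\Phi^+$.
- It is the disjoint union of the cells $X_y^\circ$, for $y\le w$.
- The cell $X_y^\circ$ is $T$-isomorphic to the representation with weights $\operatorname{Inv}(y)$. Its $\beta$-axis is the free orbit $U_\beta y$, whose closure is $U_\beta y\cup\{r_\beta y\}$.

Choose real cocharacters $\mu,\nu$ that are positive on all simple roots. Choose them generically, so that the slopes $\sigma(\beta)=\beta(\mu)/\beta(\nu)$, for $\beta\in\Phi^+$, are distinct. Order $\Phi^+$ by slope. On each plane this is an angular order, so it is a reflection order.

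For real $t$ put $\lambda_t=t\nu-\mu$. Then $\beta(\lambda_t)>0$ exactly when $\sigma(\beta)<t$. Call $t$ *critical* if it is the slope of the label of an edge in $[e,w]$. There are finitely many critical values, all positive. Define
$$\pi_t(p)=\lim_{\tau\to+\infty}\exp(-\tau\lambda_t)\,p,\qquad A_t(x)=\{p\in X:\pi_t(p)=x\}.$$
In coordinates, $\pi_t$ keeps those nonzero weight components of $p$ on which $\lambda_t$ is least. So $A_t(x)$ is locally closed and $T$-stable. Since $V$ has finitely many weights,
$$\pi_{t'}=\pi_{t'}\circ\pi_t\qquad\text{for all $t'$ sufficiently near $t$.}\tag{6}$$

The point $\pi_t(p)$ is fixed by $\exp(\mathbb R\lambda_t)$. If $t$ is not critical, the description of the cells shows that the only such points are the $x\le w$. By (6), $A_t(x)$ is therefore constant between consecutive critical values. For large $t$ it equals $X_x^\circ$.

### Crossing a critical value

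Let $t=\sigma(\alpha)$ be critical, and take $t_-<t<t_+$ close to $t$. The fixed set of $\exp(\mathbb R\lambda_t)$ consists of:

- the disjoint curves $\overline{U_\alpha y}=U_\alpha y\cup\{x\}$, one for each edge $x\to y\le w$ with label $\alpha$;
- the points $z\le w$ lying on no such edge.

For a point $z$ of the second kind, (6) gives $A_{t_+}(z)=A_t(z)=A_{t_-}(z)$.

Consider an edge $x\to y$ with label $\alpha$. The map $\pi_{t_+}$ sends $U_\alpha y$ to $y$, and $\pi_{t_-}$ sends $U_\alpha y\setminus\{y\}$ to $x$. Since $\alpha(\lambda_t)=0$, the map $\pi_t$ commutes with $U_\alpha$. So the action gives a bijective morphism
$$U_\alpha\times A_t(y)\longrightarrow\pi_t^{-1}(U_\alpha y).$$
By (6), we obtain
$$\begin{aligned}
A_{t_+}(x)&=A_t(x),& A_{t_+}(y)&=U_\alpha A_t(y),\\
A_{t_-}(x)&=A_t(x)\sqcup(U_\alpha\setminus\{1\})A_t(y),\qquad& A_{t_-}(y)&=A_t(y).
\end{aligned}\tag{7}$$

**Lemma 6.** *In this situation, $\dim A_t(x)\ge\dim A_t(y)$.*

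*Proof.* Let $M$ be an irreducible component of $A_t(y)$ of largest dimension. It is $T$-stable and closed in $A_t(y)$, and its points flow to $y$. Hence $y\in M$.

The curve $\Gamma=\overline{U_\alpha y}$ is connected and pointwise fixed by $\exp(\mathbb R\lambda_t)$. So it lies in the projectivization of one eigenspace of $\lambda_t$. Consequently $Z=\pi_t^{-1}(\Gamma)$ is locally closed in $X$, and $\pi_t\colon Z\to\Gamma$ is a morphism, being the restriction of a linear projection.

Let $Z'$ be the closure of $U_\alpha M$ in $Z$. It is irreducible of dimension $\dim M+1$. It contains $U_\alpha y$, hence all of $\Gamma$, and in particular $x$. The fibre of $Z'\to\Gamma$ over $x$ is thus nonempty. By the fibre dimension theorem, it has dimension at least $\dim M$. This fibre lies in $A_t(x)$. ∎

### Comparison with paths

Let $G_t(x)$ be the total weight of the increasing paths starting at $x$ whose labels all have slope greater than $t$. Put
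$$i_t(x)=|\{\beta\in\operatorname{Inv}(x):\sigma(\beta)<t\}|.$$

**Proposition 7.** *For every noncritical $t$ and every $x\le w$,*
$$\dim A_t(x)=i_t(x)+\deg G_t(x)\qquad\text{and}\qquad G_t(x)\succeq q^{\deg G_t(x)}.$$

*Proof.* For large $t$ we have $A_t(x)=X_x^\circ$, $i_t(x)=\ell(x)$ and $G_t(x)=1$. So it suffices to pass from $t_+$ to $t_-$ across a critical value $t=\sigma(\alpha)$.

We have $G_{t_+}=G_t$. In a path counted by $G_{t_-}$, the label $\alpha$ can occur only on the first edge. Nothing changes at a vertex lying on no edge with label $\alpha$.

Let $x\to y\le w$ have label $\alpha$, and put $h=h(x,y)$. Then
$$G_{t_-}(y)=G_t(y),\qquad G_{t_-}(x)=G_t(x)+(q-1)q^hG_t(y).\tag{8}$$
Also
$$i_{t_\pm}(x)=i_t(x),\qquad i_{t_+}(y)-1=i_{t_-}(y)=i_t(y)=i_t(x)+h,$$
where the last equality is Lemma 1(ii).

Put $a=\deg G_t(x)$ and $b=h+\deg G_t(y)$. The induction hypothesis and (7) give
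$$\dim A_t(x)=i_t(x)+a,\qquad \dim A_t(y)=i_t(x)+b.\tag{9}$$
Both assertions for $y$ at $t_-$ follow at once.

All path weights are monic, so (8) gives $\deg G_{t_-}(x)=\max(a,b+1)$. By (7) and (9),
$$\dim A_{t_-}(x)=i_t(x)+\max(a,b+1).$$
This is the first assertion for $x$.

For the second, (8) and the induction hypothesis give
$$G_{t_-}(x)\succeq q^a+(q-1)q^b.$$
By Lemma 6 and (9), $a\ge b$. If $a>b$, then $G_{t_-}(x)$ has degree $a$, and the right side is $\succeq q^a$. If $a=b$, then $G_{t_-}(x)$ has degree $a+1$, and the right side equals $q^{a+1}$. ∎

**Proof of Theorem A(a).** By (1), $G_0(v)=F_{v,w}$. This has degree $d$, because $R_{v,y}$ has degree $\ell(y)-\ell(v)$. Proposition 7 gives (5), that is, $f_k\ge\binom dk$ for all $k$.

For real $q_0>1$ it follows that $F_{v,w}(q_0)\ge q_0^d$, with equality exactly when $F_{v,w}=q^d$ as polynomials. By Theorem B, this happens exactly when all elements of $[v,w]$ are regular. Since $\deg C(x,w)=\operatorname{def}(x)$, part (a) of Kumar's theorem identifies this condition with rational smoothness at $v$. ∎

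## 5. Proof of Theorem A(b)

We adapt Kumar's proof of [Ku, Propositions 5.2 and 8.7], dropping his assumption that $v$ is regular.

Let $N=X_w\cap U^-v$, where $U^-$ is the negative unipotent subgroup. This is an affine $T$-variety of dimension $d$. A neighbourhood of $v$ in $X_w$ is $T$-isomorphic to $X_v^\circ\times N$ [Ku2, §7.3]. The ring $\mathbb C[N]$ is nonnegatively graded by the height of weights, with only constants in degree zero.

Put $E=S(v)\setminus\operatorname{Inv}(v)$. The $T$-stable curves in $N$ are the curves $U_{-\beta}v$ for $\beta\in E$. For each $\beta\in E$ there is a function $\theta_\beta\in\mathbb C[N]$ of weight $\beta$ that is nonzero on $U_{-\beta}v\setminus\{v\}$. Both facts are in [Ku, Lemma 8.8 and proof of Proposition 8.7].

The common zero set of the $\theta_\beta$ is closed, $T$-stable and contains no $T$-stable curve. As in the proof of [Ku, Proposition 5.2], it is therefore $\{v\}$. So the ideal $I=(\theta_\beta:\beta\in E)$ is primary to the maximal ideal of $v$. Its multiplicity satisfies
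$$e(I)\ge\operatorname{mult}_vN=\operatorname{mult}_vX_w.\tag{10}$$

Let $D=\mathbb C[z_\beta:\beta\in E]$, where $z_\beta$ has degree $1$ and weight $\beta$. Then
$$M=\bigoplus_{k\ge0}I^k/I^{k+1}$$
is a finitely generated $D$-module, graded by degree and by weight. It has dimension $d$, multiplicity $e(I)$, and the same $T$-character as $\mathbb C[N]$.

Write $M$ as a quotient of a graded free module and replace the relation module by its initial module for a term order. This preserves the bigraded character. The resulting module has a finite filtration whose factors are shifts of the modules
$$D/(z_\beta:\beta\notin J),\qquad J\subseteq E,\quad |J|\le d.$$
Let $m_J$ be the number of factors of type $J$. Taking leading terms for the grading by degree gives
$$e(I)=\sum_{|J|=d}m_J.\tag{11}$$

A factor of type $J$ has character $e^\chi\prod_{\beta\in J}(1-e^\beta)^{-1}$ for some weight $\chi$. So the lowest homogeneous term of the character of $\mathbb C[N]$, expanded at the identity of $T$, is
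$$(-1)^d\sum_{|J|=d}m_J\prod_{\beta\in J}\beta^{-1}.$$
The corresponding term for $\mathbb C[X_v^\circ]$ is $\prod_{\beta\in\operatorname{Inv}(v)}\beta^{-1}$. By [Ku, Corollary 3.2(b) and Theorem 8.6(c)], the product of these two terms is $c(v,w)$. Hence
$$C(v,w)=\sum_{|J|=d}m_J\prod_{\beta\in E\setminus J}\beta.$$

Set every simple root equal to $1$. Each $\beta$ becomes its height, which is a positive integer. By (10) and (11), $\kappa(v,w)$ is an integer and
$$\kappa(v,w)\ge\sum_{|J|=d}m_J\ge\operatorname{mult}_vX_w\ge1.$$

If $\kappa(v,w)=1$, the local ring of $X_w$ at $v$ has multiplicity one. It is Cohen–Macaulay [Ku2, §8.2], so it is regular. Conversely, if $X_w$ is smooth at $v$, then $C(v,w)=1$ by part (b) of Kumar's theorem, and so $\kappa(v,w)=1$. ∎

## References

[A] A. Arabia, *Classes d'Euler équivariantes et points rationnellement lisses*, Ann. Inst. Fourier 48 (1998).

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.

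[BG1] B. Boe and W. Graham, *A lookup conjecture for rational smoothness*, Amer. J. Math. 125 (2003).

[BG2] B. Boe and W. Graham, *Singular loci of Schubert varieties and the Lookup Conjecture in type $\tilde A_2$*, arXiv:2407.02338.

[BP] S. Billey and A. Postnikov, *Smoothness of Schubert varieties via patterns in root subsystems*, Adv. Appl. Math. 34 (2005).

[Br] M. Brion, *Rational smoothness and fixed points of torus actions*, Transform. Groups 4 (1999).

[C] J. Carrell, *The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties*, Proc. Sympos. Pure Math. 56 (1994).

[De] V. Deodhar, *On some geometric aspects of Bruhat orderings. I*, Invent. Math. 79 (1985).

[D1] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991).

[D2] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993).

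[D3] M. Dyer, *The nil Hecke ring and Deodhar's conjecture on Bruhat intervals*, Invent. Math. 111 (1993).

[EW] B. Elias and G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).

[GG] C. Gaetz and Y. Gao, *Reflection subgroups and the Lookup Conjecture*, arXiv:2611.33572.

[JW] D. Juteau and G. Williamson, *Kumar's criterion modulo $p$*, Duke Math. J. 163 (2014).

[KL] D. Kazhdan and G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).

[Ko] M. Kobayashi, *Inequalities on Bruhat graphs, $R$- and Kazhdan–Lusztig polynomials*, J. Combin. Theory Ser. A 120 (2013). See also *Weighted counting of Bruhat paths by shifted $R$-polynomials*, arXiv:1907.11802.

[Ku] S. Kumar, *The nil Hecke ring and singularity of Schubert varieties*, Invent. Math. 123 (1996). Numbering follows the 1995 arXiv version.

[Ku2] S. Kumar, *Kac–Moody Groups, their Flag Varieties and Representation Theory*, Birkhäuser, 2002.
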